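\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Rep}{\mathcal{O}Rep}
\newcommand{\Char}{\mathcal{O}Char}
\newcommand{\Ps}{\mathcal{O}Ps}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[Character algebras of decorated $SL_n$-local systems]{Character algebras of decorated $SL_n$-local systems over commutative rings}
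\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muller and Samuelson presented the character algebra of decorated $SL_2(\mathbb C)$-local systems by six families of relations. We give such a presentation for $SL_n$, for every $n\geq2$, and show that it is valid for all spaces exactly when the coefficient ring is a $\Q$-algebra.

No other choice of universal generators and relations avoids this restriction. For every prime $p$ we construct a finite group for which the map from the pseudocharacter algebra to the character algebra is neither injective nor surjective, in every rank $n\geq 2$ and over every ring in which $p$ is not a unit.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to determine the ranks and the coefficient rings for which the character algebra of decorated local systems has a presentation by traces and determinants.

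\subsection{Decorated $SL_2(\mathbb C)$-local systems}
Let $\mathcal S$ be a connected CW-complex with a subcomplex $\mathbb M$. A decoration of a local system on $\mathcal S$ is a flat section over $\mathbb M$ of the associated vector bundle. Put $G=\pi_1(\mathcal S)$, and let $M$ be the $G$-set of components of the preimage of $\mathbb M$ in the universal cover. Up to conjugation, a decorated $SL_2(\mathbb C)$-local system is a homomorphism $G\to SL_2(\mathbb C)$ together with an equivariant map $M\to\mathbb C^2$. The conjugation-invariant functions of these data form the \emph{character algebra}.

Extending the undecorated result of Brumfiel and Hilden \cite{BH95}, Muller and Samuelson proved the following.

\begin{thm}[\cite{MS11}]\label{thm:MS}
If $G$ is finitely generated and has finitely many orbits on $M$, the $SL_2(\mathbb C)$-character algebra is generated by elements $[g]$ and $[a,b]$, for $g\in G$ and $a,b\in M$, with defining relations
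\begin{gather*}
[e]=2,\qquad [a,b]=-[b,a],\qquad [ga,gb]=[a,b],\qquad [g][h]=[gh]+[gh^{-1}],\\
[g][a,b]=[ga,b]+[a,gb],\qquad [a,b][c,d]=[a,d][c,b]+[a,c][b,d].
\end{gather*}
\end{thm}

\subsection{Higher rank}
Let $k$ be a commutative ring and $n\geq2$. Replacing $SL_2(\mathbb C)$ and $\mathbb C^2$ by $SL_n$ over $k$ and its standard representation $\V$ gives a character algebra $\Char_n(G,M)$. It contains the traces of elements of $G$ and the determinants of $n$-tuples of decorations.

\begin{defn}\label{def:H}
Let $H^+_n(G,M)$ be the commutative $k$-algebra with generators $[g]$, for $g\in G$, and $[m_1,\dots,m_n]$, for $m_i\in M$, and the relations below. We abbreviate
\[
D_r(g_1,\dots,g_r)=\sum_{\sigma\in\Sy_r}\sgn(\sigma)\prod_{(i_1\dots i_l)}[g_{i_1}\cdots g_{i_l}],
\]
the product being over the cycles of $\sigma$.
\begin{enumerate}
\item $[e]=n$ and $[gh]=[hg]$.
\item $[m_1,\dots,m_n]$ is alternating in its entries.
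\item $[gm_1,\dots,gm_n]=[m_1,\dots,m_n]$.
\item $D_{n+1}(g_0,\dots,g_n)=0$ and $D_n(g,\dots,g)=n!$.
\item $[g][m_1,\dots,m_n]=\sum_i[m_1,\dots,gm_i,\dots,m_n]$.
\item $[m_1,\dots,m_n][m'_1,\dots,m'_n]=\sum_i[m_1,\dots,m'_1,\dots,m_n][m_i,m'_2,\dots,m'_n]$, where $m_1'$ takes the place of $m_i$ in the first factor.
\end{enumerate}
\end{defn}

Traces and determinants define a map $\chi:H_n^+(G,M)\to\Char_n(G,M)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\geq2$. The map $\chi$ is an isomorphism for every group $G$ and every $G$-set $M$ if and only if $k$ is a $\Q$-algebra.
\end{thm}

The case $n=2$, $k=\mathbb C$ gives Theorem \ref{thm:MS}; see Remark \ref{rem:two}.

\subsection{Other coefficient rings}
The relations of Theorem \ref{thm:MS} have integer coefficients, so one may hope that it holds over $\Z$, or at least in odd characteristic. In higher rank one may hope that adding the coefficients of characteristic polynomials, and the identities among them, is enough in every characteristic. Both hopes are false, already for $M=\emptyset$.

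Let $\Ps_n(G)$ be the algebra generated by the values on $G$ of \emph{all} invariant functions of tuples in $SL_n$, subject to \emph{all} identities that hold for free groups (Section \ref{sec:ps}). It comes with a map $\nu:\Ps_n(G)\to\Char_n(G)$.

\begin{thm}\label{thm:fail}
For every prime $p$ there is a finite group $G_p$ with the following property. For every $n\geq2$ and every commutative ring $k$ in which $p$ is not a unit, the map
\[
\nu:\Ps_n(G_p)\to\Char_n(G_p)
\]
is neither injective nor surjective. The same holds with $GL_n$ in place of $SL_n$.
\end{thm}

The group $G_p$ is the product of a $p$-group and a cyclic group of order $5$ or $7$. It is the fundamental group of a finite complex, so these failures occur for local systems. We also obtain an answer to the embedding problem for Chenevier's determinants \cite{Che14}.

\begin{coro}\label{coro:det}
For every prime $p$ and every $n\geq2$, there is an $n$-dimensional determinant of $G_p$, with values in a finite local $\Fp$-algebra $R$, which is not the determinant of a representation over any commutative ring containing $R$.
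\end{coro}

\subsection{Known results}
For $M=\emptyset$ and characteristic zero, the presentation in rank $n$ is known. It rests on the theorems of Procesi \cite{Pro76} and Razmyslov \cite{Raz74}, and was worked out for $SL_n$ by Sikora \cite{Sik01}. Procesi also found generators for the invariants of matrices and vectors \cite[Section 12]{Pro76}. The new point in characteristic zero is that relations (2), (3), (5) and (6) account for the decorations in every rank.

Over general rings, Wang-Erickson \cite[Theorem 2.20]{WE18} and Emerson and Morel \cite{EM23} showed, under mild hypotheses, that $\nu$ induces a universal homeomorphism which is an isomorphism in characteristic zero. Luo \cite{Luo23} showed by computer that $\nu$ is not injective for $GL_2$, $p=2$ and the extraspecial group $2^{1+4}_+$; this gives the conclusion of Corollary \ref{coro:det} for that group when $p=n=2$. We know of no earlier example for odd $p$, and none in which surjectivity fails.

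Our examples use an idea from commutative algebra: in characteristic $p$, a Cohen--Macaulay nullcone can prevent a ring of invariants from being a pure subring. Hochster, Jeffries, Pandey and Singh \cite{HJPS23} applied it to the classical groups. The work here is to turn this into relations in a finite group, to make it survive in mixed characteristic, and to extract new invariants from it.

\subsection{Structure of paper}
\begin{itemize}
\item Section 2 defines the character and pseudocharacter algebras and outlines the proofs.
\item Section 3 proves the presentation over $\Q$-algebras.
\item Section 4 studies the invariants of four matrices in characteristic $p$.
\item Section 5 constructs the finite groups and treats $SL_2$.
\item Section 6 passes to higher rank and completes the proofs.
\end{itemize}

\section{Character algebras}

\subsection{Algebraic structure}
The \textbf{representation algebra} $\Rep_n(G,M)$ is the $k$-algebra whose $R$-points are the pairs consisting of a homomorphism $G\to SL_n(R)$ and an equivariant map $M\to R^n$. The \textbf{character algebra} $\Char_n(G,M)$ is its subalgebra of invariants under the group scheme $SL_n$. We omit $M$ when it is empty. Both algebras commute with flat extension of $k$.

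\subsection{Relations between elementary character functions}
Let $\chi([g])$ be the trace of $g$, and let $\chi([m_1,\dots,m_n])$ be the determinant of the vectors attached to the $m_i$. The relations of Definition \ref{def:H} hold for these functions over any $k$. The first three are clear. Relation (4) expresses $\bigwedge^{n+1}\V=0$ and $\det g=1$. Relation (5) is the derivative of the determinant, and (6) follows from Cramer's rule. Thus $\chi$ is well defined.

\begin{rem}\label{rem:two}
\emph{(Rank two.)} When $2$ is invertible, the relations of Theorem \ref{thm:MS} imply those of $H^+_2(G,M)$. Indeed they give $[h^{-1}]=[h]$, then $[gh]=[hg]$ and $[g]^2-[g^2]=2$. Expanding $[gl][h]+[gh][l]-[g][lh^{-1}]$ gives $[glh]+[ghl]$, which is $D_3(g,h,l)=0$. The remaining relations agree. So $\chi$ factors through a surjection onto the algebra presented in Theorem \ref{thm:MS}, and if $\chi$ is an isomorphism, that presentation is valid.
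\end{rem}

\subsection{The pseudocharacter algebra}\label{sec:ps}
\begin{defn}
The algebra $\Ps_n(G)$ is the commutative $k$-algebra generated by symbols $\phi(\mathbf g)$, for $r\geq1$, $\phi\in k[SL_n^r]^{SL_n}$ and $\mathbf g\in G^r$, subject to the following.
\begin{itemize}
\item For fixed $\mathbf g$, the map $\phi\mapsto\phi(\mathbf g)$ is a $k$-algebra homomorphism.
\item If $\mathbf w$ is a tuple of group words, then $\phi(\mathbf w(\mathbf g))=(\phi\circ\mathbf w)(\mathbf g)$.
\end{itemize}
\end{defn}

Its points are the pseudocharacters of V.~Lafforgue \cite{Laf18,EM23}. It is functorial in $G$ and commutes with flat extension of $k$. Evaluation on the universal representation defines $\nu$. If $F\to G$ is a surjection from a free group of finite rank, the image of $\nu$ is the image of $\Char_n(F)$. The same definitions apply to $GL_n$.

\subsection{Outline of the proofs}
Over $\Q$ we construct an inverse to $\chi$, as is done in \cite{MS11} for $n=2$. It is well defined because of a calculation with contents of Young diagrams (Lemma \ref{lem:ideal}).

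In characteristic $p$ we find nine invariants $u_j$ of four matrices in $SL_2$, and a monomial in them which lies in the ideal $(u_1^N,\dots,u_9^N)$ of the coordinate ring, but not in the corresponding ideal of the invariant ring. Relations involving $q$th powers of words, for $q$ a power of $p$, impose the equations $u_j^N=0$ up to a controlled factor. This puts an element in the kernel of $\nu$. Splitting the monomial into two parts gives an invariant outside the image.

\section{Presenting the character algebra over $\Q$}\label{sec:Q}
In this section $k=\Q$ and $H=H_n^+(G,M)$.

\subsection{Diagrams}
Fix $a,d\geq0$ and put $r=a+nd$. Take $a$ \emph{boxes}, each with an input and an output, $d$ \emph{brackets}, each with $n$ ordered inputs, and $nd$ \emph{vectors}, each with an output. Number the inputs and the outputs from $1$ to $r$, boxes first. A permutation $\sigma\in\Sy_r$ determines a diagram by feeding output $\sigma(j)$ into input $j$. Right multiplication by $(i\,j)$ exchanges what is fed into inputs $i$ and $j$.

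A diagram consists of closed loops and of strands from vectors to brackets. Label the boxes by elements of $G$ and the vectors by elements of $M$. A loop gives $[g]$, where $g$ is the composite of its boxes. A strand delivers an element $gm\in M$, so a bracket gives a generator $[m_1,\dots,m_n]$. Let $\langle\sigma\rangle\in H$ be the product of all these, and extend linearly to $\Q\Sy_r$. With matrices and vectors as labels, the same recipe defines an invariant multilinear form $\Phi(\sigma)$ on $End(\V)^a\times\V^{nd}$.

Let $J\subset\Q\Sy_r$ be the sum of the blocks indexed by partitions with more than $n$ rows. It is the two-sided ideal generated by the antisymmetrizers on $n+1$ letters. Schur--Weyl duality says that $\Q\Sy_r$ acts on $\V^{\otimes r}$ with kernel $J$ and gives all its $GL_n$-endomorphisms \cite{Wey39,Pro76}. Let $\eta$ be the idempotent antisymmetrizing the inputs of each bracket.

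\begin{lemma}\label{lem:SW}
Every $SL_n$-invariant multilinear form on $End(\V)^a\times\V^{nd}$ is $\Phi(x)$ for some $x\in\Q\Sy_r$. If $\Phi(x)=0$, then $x\eta\in J$.
\end{lemma}
\begin{proof}
Such a form is an $SL_n$-map $\V^{\otimes r}\to\V^{\otimes a}$. Equivalently, it is a $GL_n$-map from $\V^{\otimes r}$ to $\V^{\otimes a}\otimes(\bigwedge^n\V)^{\otimes d}=\V^{\otimes r}\eta$. Up to a fixed nonzero scalar, $\Phi(x)$ corresponds to right multiplication by $x\eta$. Now apply Schur--Weyl duality.
\end{proof}

\subsection{The kernel of $\Phi$}
Suppose $d\geq1$, and let $\Omega$ be the set of inputs of the first bracket. For $j\notin\Omega$ put
\[
\theta_j=1-\sum_{i\in\Omega}(i\,j).
\]

\begin{lemma}\label{lem:ideal}
The left ideal $L$ generated by the $\theta_j$ and the elements $\rho-\sgn(\rho)$, for $\rho\in\Sy_\Omega$, contains $J$.
\end{lemma}
\begin{proof}
It suffices to show that if the simple module $S^\lambda$ is a quotient of $\Q\Sy_r/L$, then $\lambda$ has at most $n$ rows. Let $v\neq0$ be the image of $1$ in $S^\lambda$. The sum of all transpositions acts on $S^\lambda$ by $c(\lambda)$, the sum of the contents (column minus row) of the boxes of $\lambda$. Let $z$ be the sum of the transpositions of the complement of $\Omega$. Separating the transpositions according to how they meet $\Omega$ gives
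\[
c(\lambda)v=-\tbinom n2v+(r-n)v+zv.
\]
By the Pieri rule, the part of $S^\lambda$ on which $\Sy_\Omega$ acts by the sign is the sum of the $\Sy_{r-n}$-modules $S^\mu$ such that $\lambda/\mu$ is a vertical strip of size $n$. Choose $\mu$ in which $v$ has a nonzero component. Then $c(\lambda)-c(\mu)=|\mu|-\binom n2$. If the strip occupies rows $r_1<\dots<r_n$, we also have
\[
c(\lambda)-c(\mu)=\sum_{i=1}^n\mu_{r_i}-\sum_{i=1}^n(r_i-1).
\]
The first sum is at most $|\mu|$ and the second is at least $\binom n2$, so both bounds are attained. Hence $r_i=i$ for all $i$, and $\mu$ has no other rows. Thus $\lambda$ has $n$ rows.
\end{proof}

\begin{prop}\label{prop:kill}
If $\Phi(x)=0$, then $\langle x\rangle=0$ for every labelling.
\end{prop}
\begin{proof}
By relation (2), $\langle x\rangle=\langle x\eta\rangle$. By Lemma \ref{lem:SW}, it suffices to show that $\langle\,\cdot\,\rangle$ vanishes on $J$.

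Suppose $d=0$. The ideal $J$ is spanned by products $\sigma\alpha$, where $\alpha$ antisymmetrizes some $n+1$ inputs. Cutting the diagram of $\sigma$ at those inputs leaves some loops and $n+1$ chains of boxes, with composites $g_0,\dots,g_n$. The terms of $\sigma\alpha$ reconnect the chains in all ways. So $\langle\sigma\alpha\rangle$ is a multiple of $D_{n+1}(g_0,\dots,g_n)=0$.

Suppose $d\geq1$. By Lemma \ref{lem:ideal} and relation (2), it suffices to show that $\langle\sigma\theta_j\rangle=0$ for all $\sigma$ and $j$. Follow the wire forward from input $j$, and let $g$ be the composite of the boxes it passes through. There are three cases. In each we omit the factors common to all terms.

\emph{The wire returns to $j$.} If the first bracket is $[m_1,\dots,m_n]$, then $\langle\sigma\theta_j\rangle$ is
\[
[g][m_1,\dots,m_n]-\sum_i[m_1,\dots,gm_i,\dots,m_n],
\]
which vanishes by (5).

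\emph{The wire ends in another bracket.} Let $m'_1$ be the element arriving at $j$. By (2) we may suppose that the wire ends at the first input of that bracket. We obtain
\[
[m_1,\dots,m_n][gm_1',m_2',\dots,m_n']-\sum_i[m_1,\dots,m_1',\dots,m_n][gm_i,m_2',\dots,m_n'].
\]
Applying $g^{-1}$ to the second bracket of each term, by (3), turns this into (6).

\emph{The wire ends in the first bracket}, say at its first input. Let $m_1$ be the element arriving at $j$, so that $\sigma$ gives $[gm_1,m_2,\dots,m_n]$. Exchanging $j$ with the first input closes a loop and gives $[g][m_1,\dots,m_n]$. Exchanging it with the $i$th input, for $i>1$, puts $gm_i$ in place $1$ and $m_1$ in place $i$, and so gives $-[m_1,\dots,gm_i,\dots,m_n]$. The total vanishes by (5).
\end{proof}

\subsection{A presentation of the character algebra}
\begin{thm}\label{thm:Q}
If $k$ is a $\Q$-algebra, then $\chi$ is an isomorphism for all $G$ and $M$.
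\end{thm}
\begin{proof}
By flat base change we may take $k=\Q$. Let $\mathcal A$ be the polynomial ring in the entries of matrices $X_g$, for $g\in G$, and vectors $v_m$, for $m\in M$. Then $\Rep_n(G,M)=\mathcal A/I$, where $I$ is generated by the entries of
\[
X_gX_h-X_{gh},\qquad X_gv_m-v_{gm},\qquad \det X_g-1.
\]
By complete reducibility, $\Char_n(G,M)=\mathcal A^{SL_n}/I^{SL_n}$.

The centre of $SL_n$ shows that the degree of a homogeneous invariant in the vectors is divisible by $n$. Let $W$ be the space of forms in Lemma \ref{lem:SW}. The invariants of degree $a$ in the matrices and $nd$ in the vectors are the $\Sy_a\times\Sy_{nd}$-coinvariants of $\Q[G^a\times M^{nd}]\otimes W$. Renumbering the boxes and vectors of a labelled diagram does not change its value in $H$. So Lemma \ref{lem:SW} and Proposition \ref{prop:kill} give a surjective map
\[
\tau:\mathcal A^{SL_n}\to H
\]
which sends the polynomial of each labelled diagram to its value. Placing diagrams side by side shows that $\tau$ is multiplicative.

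Again by complete reducibility, $I^{SL_n}$ is spanned by three kinds of elements:
\begin{itemize}
\item invariants linear in an extra matrix, evaluated at $X_gX_h-X_{gh}$;
\item invariants linear in an extra vector, evaluated at $X_gv_m-v_{gm}$;
\item invariant multiples of $\det X_g-1$.
\end{itemize}
The first two kinds are spanned by differences of two diagrams with the same value, so $\tau$ kills them. It kills the third because $\tau(\det X_g)=D_n(g,\dots,g)/n!=1$. Hence $\tau$ descends to $\Char_n(G,M)$. The composite $\tau\chi$ fixes the generators of $H$, and $\chi\tau$ fixes the class of every diagram. So $\tau$ is inverse to $\chi$.
\end{proof}

\section{Invariants on $SL_2^4$ in characteristic $p$}\label{sec:p}
Fix a prime $p$. Let $A=\Fp[SL_2^4]$, with tautological matrices $x_1,\dots,x_4$. This is a regular domain of dimension $12$. Let $B=A^{SL_2}$, and let $\fm\subset B$ be the ideal of invariants vanishing at $(1,1,1,1)$.

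\subsection{Preliminaries from invariant theory}
We use the following published results.
\begin{enumerate}
\item[(I)] For $SL_2$ acting on an affine scheme of finite type over a field, the invariants are finitely generated and the quotient map is surjective \cite[Appendix to Chapter 1]{MFK94}. In particular $B$ is a finitely generated normal domain. Its dimension is $9$, since a general tuple has a closed orbit of dimension $3$.
\item[(II)] The module $A$ has a good filtration, so $H^i(SL_2,A)=0$ for $i>0$ \cite[II.4.13, 4.20, 4.21]{Jan03}.
\item[(III)] If $P$ is a prime of height $h$ in a regular ring $R$ of characteristic $p$, and $R/P$ is Cohen--Macaulay, then $H^i_P(R)=0$ for $i>h$ \cite[Proposition III.4.1]{PS73}.
\item[(IV)] Over a field, the polynomial invariants of a tuple of $2\times2$ matrices are generated by the traces of their products and their determinants \cite{Don92}.
\end{enumerate}

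\subsection{Nine words}
Define $w_1,\dots,w_6$ and $w_7,w_8,w_9$ to be, in order,
\[
x_1,\ x_2,\ x_1x_2,\ x_3,\ x_4,\ x_3x_4\qquad\text{and}\qquad x_1x_3,\ x_2x_4,\ x_1x_2x_3x_4.
\]
Put $u_j=\tr(w_j)-2$ and $U=u_1\cdots u_9$. Define ideals
\[
\fa_N=(u_1^N,\dots,u_6^N)A,\qquad \fb_N=(u_7^N,u_8^N,u_9^N)A,\qquad \fu_N=(u_1^N,\dots,u_9^N)B.
\]

\begin{lemma}\label{lem:zero}
The ideals $\fa_1$ and $\fb_1$ have heights $6$ and $3$. The ideal $\fu_1$ is $\fm$-primary, and $H^8_{\fu_1}(A)=H^9_{\fu_1}(A)=0$.
\end{lemma}
\begin{proof}
We work with points over $\overline{\mathbb F}_p$. Two nonzero nilpotent $2\times2$ matrices $\xi,\xi'$ are proportional if and only if $\tr(\xi\xi')=0$. So the zeros of $\fa_1$ are the tuples
\[
(1+a_1\xi,\ 1+a_2\xi,\ 1+a_3\xi',\ 1+a_4\xi'),\qquad \xi,\xi'\text{ nonzero and nilpotent}.
\]
They form a set of dimension $3+3=6$.

In the coordinates $x_1,x_2,w_7,w_8$ on $SL_2^4$, the zero set of $u_7,u_8$ is the product of $SL_2^2$ and two unipotent cones. It is irreducible of codimension $2$. Where $w_7=w_8=1$, the word $w_9$ is the commutator of $x_1$ and $x_2$, whose trace is not constant. So $\fb_1$ has height $3$.

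On the zero set of $\fa_1$, the functions $u_7,u_8,u_9$ are $\tr(\xi\xi')$ times $a_1a_3$, $a_2a_4$ and $(a_1+a_2)(a_3+a_4)$. These three numbers vanish only if the polynomial $(a_1+a_2X)(a_3+a_4X)$ is zero, that is, only if $a_1=a_2=0$ or $a_3=a_4=0$. Hence the zero set of $\fu_1A$ consists of the tuples
\begin{equation}\label{eq:null}
x_i=1+a_i\begin{pmatrix}-z_1z_2&z_1^2\\-z_2^2&z_1z_2\end{pmatrix},\qquad 1\leq i\leq4.
\end{equation}
Each has $(1,1,1,1)$ in its orbit closure. By (I), $\fu_1$ is $\fm$-primary.

The radical $P$ of $\fu_1A$ is the kernel of the map $A\to\Fp[a_1,\dots,a_4,z_1,z_2]$ given by \eqref{eq:null}. The image is generated by the monomials $a_iz_sz_t$. It is the ring of invariants of the torus acting with weight $2$ on the $a_i$ and weight $-1$ on the $z_s$. It has dimension $5$ and is Cohen--Macaulay by Hochster's theorem on torus invariants \cite{Hoc72}. So $P$ has height $7$, and (III) applies.
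\end{proof}

\subsection{A monomial in two ideals}
\begin{prop}\label{prop:split}
Fix $Q\geq1$. For all sufficiently large $N$ there are $\alpha\in\fa_N$ and $\beta\in\fb_N$ such that $U^{N-Q}=\alpha+\beta$ and the class of $\alpha$ in $A/\fa_N\fb_N$ is $SL_2$-invariant.
\end{prop}
\begin{proof}
The module $H^i_{\fu_1}(A)$ is the direct limit of the Koszul cohomology modules $K^i_r$ of $u_1^r,\dots,u_9^r$. We have $K^9_r=A/\fu_rA$, and the transition maps multiply by powers of $U$. By Lemma \ref{lem:zero}, the class of $1$ in $K^9_Q$ dies. So for some $r\geq Q$,
\[
U^{r-Q}=\alpha_0+\beta_0,\qquad\alpha_0\in\fa_r,\quad\beta_0\in\fb_r.
\]

The module $K^8_r$ consists of the tuples $(h_j)$ with $\sum_j h_ju_j^r=0$, modulo those of the form $h_j=\sum_ih_{ij}u_i^r$ with $(h_{ij})$ alternating. The map $K^8_r\to K^8_N$ multiplies $h_j$ by $(U/u_j)^{N-r}$. Since $K_r^8$ is finitely generated and the limit vanishes, this map is zero for all large $N$. For such $N$ we claim
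\begin{equation}\label{eq:prod}
U^{N-r}(\fa_r\cap\fb_r)\subset\fa_N\fb_N.
\end{equation}
Write an element of the intersection as $h=\sum_{j\leq6}h_ju_j^r=-\sum_{j\geq7}h_ju_j^r$. Then $h_j(U/u_j)^{N-r}=\sum_ih_{ij}u_i^N$ for an alternating matrix $(h_{ij})$. Thus
\[
U^{N-r}h=\sum_{j\leq6}\sum_{i}h_{ij}u_i^Nu_j^N.
\]
The terms with $i\leq6$ cancel, which proves \eqref{eq:prod}.

Let $\delta:A\to A\otimes\Fp[SL_2]$ be the coaction. Since $\alpha_0+\beta_0$ is invariant and both ideals are stable,
\[
\delta\alpha_0-\alpha_0\otimes1=-(\delta\beta_0-\beta_0\otimes1)\in(\fa_r\cap\fb_r)\otimes\Fp[SL_2].
\]
By \eqref{eq:prod}, $\alpha=U^{N-r}\alpha_0\in\fa_N$ and $\beta=U^{N-r}\beta_0\in\fb_N$ have the required properties.
\end{proof}

\subsection{The same ideals in the invariant ring}
The next lemma is a standard argument, of the kind used in \cite{Hoc73}.

\begin{lemma}\label{lem:mono}
For every nonzero $c_0\in B$ there is $Q\geq1$ such that $c_0U^{N-Q}\notin\fu_N$ for all $N\geq Q$.
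\end{lemma}
\begin{proof}
The $\fm$-adic completion $\widehat B$ is a domain, because $B$ is normal and of finite type over a field. The $u_j$ are a system of parameters, so $\widehat B$ is a finite torsion-free module over the power series ring $P=\Fp[[u_1,\dots,u_9]]$. Choose a $P$-linear map $\lambda:\widehat B\to P$ with $\lambda(c_0)\neq0$. Choose $Q$ with $\lambda(c_0)\notin(u_1^Q,\dots,u_9^Q)P$. Comparing monomials shows that $\lambda(c_0)U^{N-Q}\notin(u_1^N,\dots,u_9^N)P$.
\end{proof}

\begin{lemma}\label{lem:contract}
For every $N$ there is $L$ such that
\[
B\cap(\fa_N+\fu_LA)\subset\fu_N\qquad\text{and}\qquad B\cap(\fb_N+\fu_LA)\subset\fu_N.
\]
\end{lemma}
\begin{proof}
We treat $\fa_N$; the argument for $\fb_N$ is the same. Put $\bar A=A/\fa_N$ and $\bar B=B/(u_1^N,\dots,u_6^N)$. By Lemma \ref{lem:zero}, the Koszul complex on $u_1^N,\dots,u_6^N$ is a finite resolution of $\bar A$. Its terms are sums of copies of $A$, so by (II) it stays exact on taking invariants. Hence $\bar A^{SL_2}=\bar B$.

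Apply (I) to the Rees algebra $\bigoplus_{L\geq0}\fm^L\bar A$. Its invariants are generated over $\bar B$ by homogeneous elements of degrees between $1$ and some $D$. Each generator, viewed in $\bar B$, vanishes at $(1,1,1,1)$ and so lies in $\fm\bar B$. Therefore
\[
\bar B\cap\fm^L\bar A\subset\fm^{\lceil L/D\rceil}\bar B.
\]
For large $L$ the right side lies in $\fu_N\bar B$. Since $\fu_L\subset\fm^L$, the lemma follows.
\end{proof}

\section{Two finite groups}\label{sec:groups}
In Sections 5 and 6, $p$ is not a unit in $k$. Fix a homomorphism from $k$ to a field $K$ of characteristic $p$. The groups below depend only on $p$.

\subsection{Homogeneous functions}
Let $G$ be the quotient of the free group $F_r$ by relators in its commutator subgroup. Then $\Rep_2(G)$ is graded by $(\Z/2)^r$, according to the parity of the degree in the entries of each generator. The grading is preserved by conjugation. Every homogeneous element is the restriction of a multihomogeneous polynomial on $GL_2^r$: take a representative with the correct parities, and multiply its monomials by determinants to equalize their degrees.

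\begin{lemma}\label{lem:hom}
Let $\hat\theta$ be a multihomogeneous function on $GL_2^r$, with restriction $\theta\in\Rep_2(G)$. If $\theta$ is invariant (respectively zero), then $\hat\theta$ is $GL_2$-invariant (respectively zero) on representations of $G$ in $GL_2(R)$, for all $k$-algebras $R$.
\end{lemma}
\begin{proof}
Adjoining square roots of units to $R$ is faithfully flat. After doing so, we can rescale the generators and any conjugating matrix to have determinant $1$. Rescaling preserves the relators and multiplies $\hat\theta$ by a unit.
\end{proof}

Taking $G=F_r$, Lemma \ref{lem:hom} and (IV) show that $K[SL_2^r]^{SL_2}$ is generated by traces of words.

\subsection{Finite quotients of a generic representation}
Let $F$ be the free group on $x_1,\dots,x_5$, and let $\epsilon^2=0$. Define $\psi:F\to SL_2(A[\epsilon])$ by sending $x_1,\dots,x_4$ to the tautological matrices and
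\[
x_5\mapsto1+\epsilon Y,\qquad Y=x_3x_4-x_4x_3.
\]
This representation is equivariant. So for $\phi\in\Char_2(F)$, its value $\psi(\phi)$ at $\psi$ lies in $B[\epsilon]\otimes K$.

Let $T\subset M_2(A[\epsilon])$ be the $B[\epsilon]$-algebra generated by $x_1,\dots,x_4$. Its elements have traces in $B[\epsilon]$, and $\psi(F)\subset T^\times$. For an $\fm$-primary ideal $\fc\subset B$, let $\Gamma(\fc)$ be the image of $F$ in $(T/\fc T)^\times$.

\begin{lemma}\label{lem:test}
The group $\Gamma(\fc)$ is a finite $p$-group. Evaluation at $\psi$ induces homomorphisms
\[
\Rep_2(\Gamma(\fc))\to(A/\fc A)[\epsilon]\otimes K,\qquad \Ps_2(\Gamma(\fc))\to(B/\fc)[\epsilon]\otimes K.
\]
\end{lemma}
\begin{proof}
Put $\xi_i=x_i-1$. The Cayley--Hamilton identity and its polarization
\[
XX'+X'X=\tr(X)X'+\tr(X')X+\tr(XX')-\tr(X)\tr(X')
\]
show that $T$ is spanned over $B[\epsilon]$ by the ordered square-free monomials in $\xi_1,\dots,\xi_4$. So $T/\fc T$ is finite. Modulo $\fm T$, the $\xi_i$ anticommute and square to zero. Hence $\Gamma(\fc)$ lies in $1$ plus a nilpotent ideal, and is a $p$-group.

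The first homomorphism exists because $\psi$ modulo $\fc A[\epsilon]$ factors through $\Gamma(\fc)$. For the second, send $\phi(g_1,\dots,g_r)$ to $\phi(\psi(\tilde g_1),\dots,\psi(\tilde g_r))$, for lifts $\tilde g_i\in F$. Over $K$, the function $\phi$ is a polynomial in traces of words, and $\tr(\fc T)\subset\fc B[\epsilon]$. So the value does not depend on the lifts. The defining relations of $\Ps_2$ are then immediate.
\end{proof}

\subsection{Getting the equations from relators}
Let $q$ be a power of $p$, to be chosen below. Put
\[
y=x_5x_1x_5^{-1}x_1^{-1},\qquad y'=x_5^{-1}x_1x_5x_1^{-1}.
\]
Define quotients $G'$ and $G''$ of $F$. In both we impose $y^p=yy'=1$. In addition, for all $i\leq6<j$:
\begin{itemize}
\item in $G'$, the element $w_i^q$ commutes with $w_j^q$;
\item in $G''$, the element $w_i^q$ commutes with $w_j$, and $w_i$ commutes with $w_j^q$.
\end{itemize}
All the relators lie in the commutator subgroup of $F$.

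By Cayley--Hamilton, for $g\in SL_2$ the matrix $g^q$ differs by a scalar from $S(\tr g)\,g$, where $S\in\Z[t]$ satisfies $S(\lambda+\lambda^{-1})=(\lambda^q-\lambda^{-q})/(\lambda-\lambda^{-1})$. Modulo $p$ this quotient is $(\lambda-\lambda^{-1})^{q-1}$. Thus
\begin{equation}\label{eq:cheb}
S(t)\equiv(t-2)^NE(t)\pmod p,\qquad E(2)\not\equiv0\pmod p,
\end{equation}
where $N=(q-1)/2$ and $E=(t+2)^N$ if $p$ is odd, and $N=q-1$ and $E=1$ if $p=2$.

From now on we also regard $u_j$ and $U$ as functions on $SL_2^5$ over $\Z$. Define integral polynomials in traces by
\begin{gather*}
\gamma=\tr(x_1)\bigl(\tr(yx_2)-\tr(x_2)\bigr),\\
\kappa_{ij}=\det(w_iw_j-w_jw_i)=2-\tr(w_iw_jw_i^{-1}w_j^{-1}),\\
c=\gamma\prod_{i\leq6<j}\kappa_{ij}\prod_{j=1}^9E(\tr w_j).
\end{gather*}
The factor $\gamma$ is what allows us to pass from $\Fp$ to arbitrary $k$.

\begin{lemma}\label{lem:ann}
In $\Rep_2(G')$, the element $c$ annihilates $p$ and every $u_i^Nu_j^N$ with $i\leq6<j$. In $\Rep_2(G'')$, it annihilates $p$ and every $u_j^N$.
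\end{lemma}
\begin{proof}
In both groups, $yx_1$ and $y^{-1}x_1=y'x_1$ are conjugate to $x_1$. Since $y+y^{-1}=\tr(y)$, we get $(\tr y-2)\tr(x_1)=0$. As $(y-1)^2=(\tr y-2)y$, it follows that $\tr(x_1)(y-1)^2=0$. The binomial theorem now gives
\[
0=\tr(x_1)(y^p-1)=p\tr(x_1)(y-1).
\]
Multiplying by $x_2$ and taking the trace gives $p\gamma=0$.

For any matrices in $SL_2$,
\begin{equation}\label{eq:comm}
\begin{aligned}
w_i^qw_j^q-w_j^qw_i^q&=S(\tr w_i)S(\tr w_j)(w_iw_j-w_jw_i),\\
w_i^qw_j-w_jw_i^q&=S(\tr w_i)(w_iw_j-w_jw_i).
\end{aligned}
\end{equation}
Multiply by the adjugate of $w_iw_j-w_jw_i$. We find that $\kappa_{ij}$ annihilates $S(\tr w_i)S(\tr w_j)$ in $\Rep_2(G')$, and annihilates both $S(\tr w_i)$ and $S(\tr w_j)$ in $\Rep_2(G'')$. Now use \eqref{eq:cheb} and $p\gamma=0$.
\end{proof}

\begin{lemma}\label{lem:c}
We have $\psi(y^p)=\psi(yy')=1$. Moreover $\psi(c)=\epsilon c_1$, where $c_1=c_0\prod_jE(\tr w_j)$ and $c_0\in B$ is nonzero and independent of $q$.
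\end{lemma}
\begin{proof}
The images of $y$ and $y'$ are $1\pm\epsilon(Y-x_1Yx_1^{-1})$. This proves the first claim, and gives the second with
\[
c_0=\tr(x_1)\,\tr\bigl(Y(x_2-x_1^{-1}x_2x_1)\bigr)\prod_{i\leq6<j}\kappa_{ij}.
\]
Since $B$ is a domain, it suffices to check that each factor is nonzero. The first two are nonzero at
\[
x_1=x_3=\diag(\lambda,\lambda^{-1}),\quad x_2=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad x_4=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\lambda^4\neq1.
\]
For $i\leq6<j$, some letter occurs exactly once in $w_j$ and not at all in $w_i$. So $(w_i,w_j):SL_2^4\to SL_2^2$ is surjective, and $\kappa_{ij}\neq0$.
\end{proof}

\subsection{The kernel and the cokernel}
We make the following choices, in order.
\begin{itemize}
\item Choose $Q$ for $c_0$ by Lemma \ref{lem:mono}.
\item Choose $q$ so large that $N\geq Q$ and Proposition \ref{prop:split} gives $U^{N-Q}=\alpha+\beta$.
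\item Choose $L$ for $N$ by Lemma \ref{lem:contract}.
\end{itemize}
The elements $E(\tr w_j)$ lie outside $\fm$, so they are units modulo $\fu_N$. Hence
\begin{equation}\label{eq:key}
c_1U^{N-Q}\notin\fu_N.
\end{equation}
Define the finite $p$-groups
\[
\Gamma'=\Gamma\bigl((u_i^Nu_j^N:i\leq6<j)+\fu_L\bigr),\qquad\Gamma''=\Gamma(\fu_N).
\]
By Lemma \ref{lem:c}, \eqref{eq:cheb} and \eqref{eq:comm}, they are quotients of $G'$ and $G''$ respectively.

\begin{prop}\label{prop:ker}
The polynomial in traces $f=cU^{N-Q}$ vanishes in $\Rep_2(G'')$, but its class in $\Ps_2(\Gamma'')$ has nonzero image in $(B/\fu_N)[\epsilon]\otimes K$. In particular $\nu$ is not injective for $\Gamma''$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:split}, $U^{N-Q}$ lies in the ideal $(p,u_1^N,\dots,u_9^N)$ of $\Z[SL_2^4]$. So $f$ vanishes in $\Rep_2(G'')$ by Lemma \ref{lem:ann}. Its image under the map of Lemma \ref{lem:test} is $\epsilon c_1U^{N-Q}$, which is nonzero by \eqref{eq:key}.
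\end{proof}

\begin{prop}\label{prop:coker}
There is $\theta\in\Char_2(G')$ whose image in $\Char_2(\Gamma')$ is not in the image of $\nu$.
\end{prop}
\begin{proof}
Lift $\alpha$ to $\tilde\alpha\in\Z[SL_2^4]$, and put $\theta=c\tilde\alpha\in\Rep_2(G')$. The function $\tilde\alpha$ is invariant modulo $p$ and the $u_i^Nu_j^N$ with $i\leq6<j$. By Lemma \ref{lem:ann}, $\theta$ is invariant.

Suppose that $\theta$ agrees in $\Rep_2(\Gamma')$ with some $\phi\in\Char_2(F)$. Extend $A$, $B$ and their ideals to $K$; this preserves \eqref{eq:key} and Lemma \ref{lem:contract}. Write $\psi(\phi)=\phi_0+\epsilon\phi_1$, with $\phi_0,\phi_1\in B$. Lemma \ref{lem:test} gives
\[
c_1\alpha-\phi_1\in\fa_N\fb_N+\fu_LA.
\]
Since $\alpha\in\fa_N$ and $\beta\in\fb_N$, it follows that
\[
\phi_1\in\fa_N+\fu_LA,\qquad c_1U^{N-Q}-\phi_1=c_1\beta+(c_1\alpha-\phi_1)\in\fb_N+\fu_LA.
\]
Both elements lie in $B$, so both lie in $\fu_N$ by Lemma \ref{lem:contract}. Their sum contradicts \eqref{eq:key}.
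\end{proof}

\begin{rem}\emph{(The original presentation.)}
The relations of Theorem \ref{thm:MS} among the $[g]$ hold in $\Ps_2(G)$, and $f$ is a polynomial in traces. So for $G=\Gamma'\times\Gamma''$, those generators do not generate the character algebra over $k$, and those relations do not give all relations among them. This holds for every $G$-set $M$: scaling the decorations grades both algebras, and the part of degree zero is the undecorated one.
\end{rem}

\section{Higher rank}

\subsection{Cutting out a summand of rank two}
Let $\ell=5$ if $p\neq5$, and $\ell=7$ if $p=5$. Let $C$ be a cyclic group of order $\ell$, with generator $s$.

\begin{prop}\label{prop:rank}
For $SL_n$ with $n\geq3$, and for $GL_n$ with $n\geq2$, the map $\nu$ is not surjective for $\Gamma'\times C$ and not injective for $\Gamma''\times C$.
\end{prop}
\begin{proof}
Let $\zeta$ be a primitive $\ell$th root of unity. The ring $k\otimes\Z[1/\ell,\zeta]$ is flat over $k$, and $p$ is not a unit in it. Injectivity and surjectivity of $\nu$ are preserved by flat base change, so we may assume that $k$ is a $\Z[1/\ell,\zeta]$-algebra. Put
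\[
s_0=\diag(\zeta,\zeta,\zeta^{-2},1,\dots,1)\ \text{ for }SL_n,\qquad s_0=\diag(\zeta,\zeta,1,\dots,1)\ \text{ for }GL_n.
\]
This matrix commutes with the copy of $SL_2$ in the upper left corner. So for any group $\Gamma$, including that copy and sending $s$ to $s_0$ gives a commutative square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
\Ps_n(\Gamma\times C)&\stackrel{\nu}{\longrightarrow}&\Char_n(\Gamma\times C)\\
\downarrow&&\downarrow\\
\Ps_2(\Gamma)&\stackrel{\nu}{\longrightarrow}&\Char_2(\Gamma),
\end{array}
\end{equation}
whose bottom row refers to $SL_2$.

Let $\pi(s)=\ell^{-1}\sum_{i=0}^{\ell-1}\zeta^{-i}s^i$. Since $\ell\geq5$, we have $\pi(s_0)=\diag(1,1,0,\dots,0)$. In any representation of $\Gamma\times C$ on $R^n$, the matrix $\pi(s)$ is an idempotent commuting with $\Gamma$. Its image $W$ is a projective module of locally constant rank, on which $\Gamma$ acts.

\emph{Surjectivity.} Replacing $\theta$ in Proposition \ref{prop:coker} by a suitable homogeneous component, we may assume it homogeneous. Let $\hat\theta$ be a multihomogeneous extension. To a representation of $\Gamma'\times C$ on $R^n$, assign the element of $R$ which is zero where $W$ does not have rank $2$, and which elsewhere is the value of $\hat\theta$ on $W$, computed in local bases. By Lemma \ref{lem:hom} for $G'$, the local values agree. The assignment is natural in $R$ and invariant under conjugation, so it is an element of $\Char_n(\Gamma'\times C)$. It maps to $\theta$ in \eqref{eq:square}, and therefore is not in the image of $\nu$.

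\emph{Injectivity.} The trace of a word is homogeneous. So some homogeneous component of $f$ is again a polynomial in traces with both properties in Proposition \ref{prop:ker}; replace $f$ by it. It has a multihomogeneous extension $\hat f$ which is a polynomial in traces of words and the $\det x_i$.

Let $\Lambda_j$ denote the trace on the $j$th exterior power. In $\hat f$, replace each $\tr(w)$ by $\tr(\pi(s)w)$ and each $\det x_i$ by $\Lambda_2(\pi(s)x_i)$. Then multiply by
\[
\iota=\sum_{j=2}^n(-1)^j\tbinom j2\Lambda_j(\pi(s)).
\]
The result is an invariant function of six $n\times n$ matrices, and defines an element $f_n\in\Ps_n(\Gamma''\times C)$.

If $\pi(s)$ is an idempotent of rank $r$, then $\iota=\sum_j(-1)^j\binom j2\binom rj$, which is $1$ for $r=2$ and $0$ otherwise. So on any representation, $\nu(f_n)$ is the value of $\hat f$ on $W$ where $W$ has rank $2$, and is zero elsewhere. By Lemma \ref{lem:hom} for $G''$, we get $\nu(f_n)=0$. On the other hand, $f_n$ maps in \eqref{eq:square} to the class of $f$ in $\Ps_2(\Gamma'')$, which is nonzero.
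\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:fail}]
Take $G_p=\Gamma'\times\Gamma''\times C$. If $\nu$ is injective or surjective for a group, then by functoriality it is so for every retract of that group. For $SL_2$, apply Propositions \ref{prop:coker} and \ref{prop:ker} to the retracts $\Gamma'$ and $\Gamma''$. In all other cases, apply Proposition \ref{prop:rank} to $\Gamma'\times C$ and $\Gamma''\times C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k$ is a $\Q$-algebra, this is Theorem \ref{thm:Q}. Otherwise some prime $p$ is not a unit in $k$. For $G=G_p$ and $M=\emptyset$, the image of $\chi$ is contained in the image of $\nu$. So $\chi$ is not surjective, by Theorem \ref{thm:fail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:det}]
Take $k=K=\Fp(\zeta)$ and $R=(B/\fu_N)[\epsilon]\otimes K$, a finite local ring. For $GL_n$, the projection $G_p\to\Gamma''\times C$, the square \eqref{eq:square} and Lemma \ref{lem:test} give a homomorphism $\Theta:\Ps_n(G_p)\to R$. It is nonzero on the element $f_n$ of the kernel of $\nu$.

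Emerson and Morel \cite{EM23} proved that $GL_n$-pseudocharacters and $n$-dimensional determinants correspond bijectively over every ring, compatibly with representations. If the determinant corresponding to $\Theta$ came from a representation over a ring $R'\supset R$, then the composite of $\Theta$ with the inclusion in $R'$ would factor through $\nu$. It would therefore kill $f_n$, a contradiction.
\end{proof}

\end{document}
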